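\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Shiraishi functor at arbitrary $s$: symmetric polynomials\\ and a non-stationary double-elliptic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Shiraishi functor of Awata, Kanno, Mironov and Morozov turns a function $\xi$ into a series graded by a parameter $p$ and depending on a non-stationarity parameter $s$. We prove two results that hold for any number of variables, to all orders in $p$, and with no limit taken in $s$. First, the series gives symmetric polynomials on the locus of Young diagrams if and only if $\xi$ is a theta function, up to a Gaussian factor, rescaling and degeneration. Second, for the theta function it satisfies an explicit system of difference equations, which determines it up to an overall constant. The recent theorem that the limit $s\to1$ diagonalizes the double-elliptic Koroteev--Shakirov Hamiltonians follows from this system, together with a quantum spectral curve for the eigenvalues.
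\end{abstract}

\section{Introduction}

This paper concerns the series $\PP^\xi$ of \cite{AKMM}, obtained from the non-stationary Ruijsenaars function of Shiraishi \cite{S} by replacing $1-z$ with a function $\xi(z)$. On the locus of Young diagrams $R$ it gives a polynomial ${\bf P}^{(k)}_R$ at each order in $p$. In \cite{AKMM} these polynomials turned out not to be symmetric in general. For general $N$, a difference equation was given only for one-row diagrams at the order $p^0$, where $s$ drops out.

Later work concentrated on the theta function. For it, \cite{ELS} asserted the symmetry on the basis of low-level examples and conjectured that the series solves some non-stationary double-elliptic (Dell) equation. In \cite{MMZ} the limit $s\to1$ was conjectured to diagonalize the Hamiltonians of Koroteev and Shakirov (KS) \cite{KS}. Koroteev has recently proved this for generic parameters, along with commutativity of the Hamiltonians and the polynomial theory at $p=0$ \cite[Theorems 1.24, 1.25, 2.21]{K}; see also \cite{Lee} for $\xi=1-z$. These results concern $s\to1$ or $p=0$. At finite $s$, equations are known in the non-relativistic and Toda limits \cite{S,DFK}, and an operator of a different kind was proposed for $\xi=1-z$ in \cite{LNS}.

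We keep $s$ arbitrary and prove the following.
\begin{itemize}
\item All ${\bf P}^{(k)}_R$ are symmetric when $\xi$ is a theta function. Conversely, symmetry of the single polynomial ${\bf P}^{(0)}_{[3,1]}$ forces $\xi$ to be of this type (Theorem 1).
\item The elliptic series satisfies the exact equation (\ref{main}) (Theorem 2).
\item This equation determines the series, including its $x$-independent normalization, up to one constant (Theorem 3).
\end{itemize}
In sec.~\ref{stat} we recover the stationary theorem of \cite{K} as a limit of (\ref{main}).

Several ingredients come from earlier work. The basic theta identities are those of \cite{KN,NS}. Systems with two kinds of particles appear in \cite{HLNR}, and elliptic operators restricted to partitions in \cite{vDG}. Equation (\ref{main}) has the shape of a blow-up equation, and its derivation is a combinatorial analogue of the wall-crossing of Nakajima and Yoshioka \cite{NY}. Its coefficients are modelled on the folded instanton sums that Grekov and Nekrasov used for the Calogero--Moser system \cite{GN}.

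\paragraph{Notation.}
Let $N\ge2$ and $[z]=z^{-1/2}\xi(z)$, with logarithms of all parameters fixed. If $\xi$ has a simple zero at $1$, the conditions of \cite{AKMM} mean that $[z^{-1}]=-[z]$. From sec.~\ref{eq} on,
\[
\xi(z)=\theta_w(z)=(z;w)_\infty(w/z;w)_\infty,\qquad 0\le|w|<1 .
\]
Our $p$ is the $p^N$ of \cite{AKMM}, and
\[
\kappa=s^N,\qquad \sigma=q\kappa,\qquad \gamma=t/q,\qquad \rho(z)=\frac{[\gamma z]}{[z]},\qquad T_i=q^{x_i\partial_{x_i}} .
\]
We write $|\beta|=\sum_i\beta_i$, $\one=(1,\dots,1)$, $yq^{-\beta}=(y_iq^{-\beta_i})_i$ and $X=x_1\cdots x_N$. The unit vectors are $e_i$, and $\chi$ is the indicator of a condition. Parameters are {\it generic} if no non-trivial monomial in them is a zero of $[\,\cdot\,]$. All series are formal.

\section{Shiraishi functor in terms of particles}\label{def}

\paragraph{Characters.}
A {\it character} is a rational function of the free parameters, regarded as indeterminates. The involution $*$ inverts all of them. For a monomial $\omega\ne1,\gamma^{-1}$ put $\langle\omega\rangle=\rho(\omega)$, and put $\langle1\rangle=\langle\gamma^{-1}\rangle=1$. At generic parameters the rule $\langle F+F'\rangle=\langle F\rangle\langle F'\rangle$ gives a homomorphism from integer Laurent polynomials to $\mathbb C^*$. Since $\mathbb C^*$ is divisible, it extends to all characters. We fix an extension; no final formula depends on it. Oddness of $[\,\cdot\,]$ gives
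\begin{equation}\label{refl}
\langle F\rangle=\langle-\gamma^{-1}F^*\rangle\qquad\text{for integer Laurent polynomials }F .
\end{equation}

\paragraph{The series.}
For partitions $\lambda^{(1)},\dots,\lambda^{(N)}$, extend the indices by $x_{i+N}=px_i$, $y_{i+N}=\kappa y_i$, $\lambda^{(i+N)}=\lambda^{(i)}$. We say that particle $i$ is born in row $i$, and that its position in row $n\ge i$ is
\[
v_{i,n}=y_i\,q^{-\lambda^{(i)}_{n-i+1}} .
\]
A {\it move} multiplies a position by $q$. The character
\begin{equation}\label{T}
\cT=\frac1{1-q^{-1}}\sum_{n=0}^{N-1}\left(\sum_{i\le j\le n}\frac{v_{i,n+1}-v_{i,n}}{v_{j,n}}
+\sum_{i<j\le n+1}\Big(\frac{v_{j,n+1}}{v_{i,n}}-\frac{v_{j,n+1}}{v_{i,n+1}}\Big)\right)
\end{equation}
is a sum of $2|\vec\lambda|$ monomials. Define
\begin{equation}\label{P}
\PP(x|y)=\sum_{\vec\lambda}\ \prod_{\omega\in\cT}\rho(\omega)\prod_{i=1}^N\prod_{a\ge1}\Big(\frac{x_{i+a}}{x_{i+a-1}}\Big)^{\lambda^{(i)}_a},
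\qquad P_R=x^R\,\PP(x|y),\quad y_i=q^{R_i}t^{N-i},
\end{equation}
where $R\in\mathbb C^N$. The two sums in (\ref{T}) list the inverses of the arguments of $\xi$ in the two products that form the denominator Nekrasov factors of \cite{AKMM}. Also $\xi(1/\gamma\omega)/\xi(1/\omega)=\gamma^{-1/2}\rho(\omega)$. Hence (\ref{P}) is the series
$\PP^\xi_N(p^{(N-i)/N}x_i;p^{1/N}|s^{-i}y_i;s|q,q/t)$ of \cite{AKMM}, and for a Young diagram $P_R=\sum_k(p/X)^k\,{\bf P}^{(k)}_R$.

Put $V_n=\sum_{i\le n}v_{i,n}$, with geometric tails summed to rational functions. Then
\begin{equation}\label{rows}
\cT+\cT^0=\sum_{n=1}^N\frac{(V_n-V_{n-1})V_{n-1}^*}{1-q^{-1}},\qquad
\cT^0(y)=\sum_{i,j=1}^N\frac{\kappa^{\chi(j\ge i)}\,y_i/y_j}{(1-q^{-1})(1-\kappa)} .
\end{equation}
Indeed, expand the sum over $n$ into terms $(v_{i,n+1}-v_{i,n})/v_{j,n}$, with $v_{n+1,n}=0$. The terms with $i\le j$ form the first sum in (\ref{T}). Summation by parts in $n$ turns those with $i>j$ into the second sum and the boundary terms $y_i/y_j$, which form $\cT^0$.

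\section{Symmetric polynomials}

Consider the brackets
\begin{equation}\label{sig}
[e^x]=C\,e^{cx^2}\,\sigma_{\rm W}(x;g_2,g_3),
\end{equation}
where $\sigma_{\rm W}$ is the Weierstrass function, possibly degenerate. They include $\xi=\theta_w$.

\medskip\noindent{\bf Theorem 1.} {\it
(a) Assume (\ref{sig}). Let $y_i/y_{i+1}=tq^n$ for some $1\le i\le N$ and some integer $n\ge0$, the remaining parameters being generic. Then $x_i^n\PP$ is invariant under $x_i\leftrightarrow x_{i+1}$. In particular, for generic $q,t,s$, all ${\bf P}^{(k)}_R$ are symmetric polynomials.

(b) Let $\xi$ be holomorphic near $1$ with a simple zero there. If ${\bf P}^{(0)}_{[3,1]}$ at $N=4$ is symmetric for all generic $q,t$ near $1$, then (\ref{sig}) holds.}

\paragraph{Proof of (a).}
We use the theorem of Noumi and Sano \cite{NS}: for the brackets (\ref{sig}) and any finite set of variables $v_a$, the operators
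\begin{equation}\label{NSop}
\mathcal H_d=\sum_{\mu_a\ge0,\ |\mu|=d}\ \prod_{a,b}\prod_{k=1}^{\mu_a}\rho(q^kv_a/v_b)\ \prod_aq^{\mu_av_a\partial_{v_a}},\qquad d\ge0,
\end{equation}
commute. We have conjugated their operators by $\prod_{a<b}[v_a/v_b]$.

For $a\equiv i \pmod N$ write $v_{a,m}=ty_{a+1}q^{\ell_{a,m}}$ and $v_{a+1,m}=y_{a+1}q^{\ell_{a+1,m}}$. No monomial in (\ref{T}) equals $1$. The zero $\gamma^{-1}$ of $\rho$ occurs exactly when $\ell_{a,m}<\ell_{a+1,m+1}\le\ell_{a,m+1}$ for some such $a$ and some $m$. Therefore a term of (\ref{P}) is non-zero if and only if
\begin{equation}\label{inter}
\ell_{a+1,m+1}\le\ell_{a,m}\qquad\text{for all }a\equiv i,\ m\ge a .
\end{equation}
Indeed, (\ref{inter}) holds for large $m$, and the largest $m$ violating it produces a zero.

Fix all rows not congruent to $i$, so that at least one term is non-zero, and sum over row $i$. Choose $M$ such that the particles $j<i-MN$ do not move between rows $i-1$ and $i+1$. Their contribution to (\ref{rows}) does not depend on row $i$. Give particle $i$ the auxiliary position $c=tv_{i+1,i+1}$ in row $i-1$. Let $A_0,A_1,A_2$ be the sums of positions of the particles $i-MN\le j\le i$ in rows $i-1,i,i+1$.

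A path $A_0\to A_1\to A_2$ in a product of two operators (\ref{NSop}) has character
\[
\frac{(A_1-A_0)A_0^*+(A_2-A_1)A_1^*}{1-q^{-1}} .
\]
Its weight is non-zero exactly when (\ref{inter}) holds for $a<i$. For $a=m=i$, condition (\ref{inter}) says that $v_{i,i}$ is reached from $c$ by moves. So the two sums have the same non-zero terms.

Up to a part independent of $A_1$, the character (\ref{rows}) exceeds that of the path by $\big((c/t)A_1^*-A_1/c\big)/(1-q^{-1})$. A move $v\to qv$ in $A_1$ changes this by $-\omega-1/(\gamma\omega)$ with $\omega=qv/c$. By (\ref{refl}) the two weights are therefore proportional.

If the two steps contain $d$ and $e$ moves, the exponents of $x_i$ and $x_{i+1}$ in $x_i^n\PP$ are $\ell_{i+1,i+1}+d$ and $\ell_{i+1,i+1}+e$. The rest of the monomial does not depend on row $i$. The symmetry now follows from $\mathcal H_d\mathcal H_e=\mathcal H_e\mathcal H_d$.

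No denominator of (\ref{P}) vanishes on the locus of a Young diagram. By continuity, $P_R$ is invariant there under all adjacent transpositions. At order $p^k$ the exponent of $x_N$ is at least $-k$, hence so is that of every $x_j$. By homogeneity, ${\bf P}^{(k)}_R$ is a polynomial. $\square$

\medskip
The case $i=N$ is the reflection $x_N\leftrightarrow px_1$. Thus, if $s^N=q^{-K}t^{-N}$ with an integer $K\ge R_1-R_N$, the same continuity argument gives the full affine Weyl symmetry of level $K$. For $\xi=1-z$ and $t\to q$ this agrees with the integrable characters found in \cite{S}.

\paragraph{Proof of (b).}
By \cite[sec.~3]{AKMM}, the symmetry of this polynomial means $F_0=0$, where
\[
F_0=\zeta(1)^2-\zeta(1)\zeta(qt)-\zeta(1)\zeta(q)+\zeta(t)\zeta(qt),\qquad \zeta(z)=\frac{[q^2z][tz]}{[qtz][qz]} .
\]
Normalize $f(x)=[e^x]=x\exp\sum_{k\ge1}c_kx^{2k}$. Put $q=e^a$, $t=e^b$, $h_k=f'(ka)/f(ka)$, $L=f(2a)/f(a)^2$ and $L'=f(3a)f(a)/f(2a)^2$. Up to relative errors $O(b^2)$,
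\begin{align*}
\zeta(1)&=Lb\,(1-bh_1), & \zeta(t)&=2Lb\,\big(1+b(h_2-3h_1)\big),\\
\zeta(q)&=L'\big(1+b(h_1-h_2)\big), & \zeta(qt)&=L'\big(1+b(h_3+2h_1-3h_2)\big).
\end{align*}
So $F_0=Lb^2\big(L+L'(h_3-3h_1)\big)+O(b^3)$, and
\begin{equation}\label{ode}
\frac{f(2a)^3}{f(a)^3f(3a)}=3\,\frac{f'(a)}{f(a)}-\frac{f'(3a)}{f(3a)} .
\end{equation}
The coefficient of $a^{2k-1}$ in (\ref{ode}) expresses
$\big((2k-8)9^k+24\cdot4^k-18k-24\big)\,c_k$
through $c_1,\dots,c_{k-1}$. The numerical factor is positive for $k\ge4$, so $c_1,c_2,c_3$ determine $f$. By (a), the functions (\ref{sig}) solve (\ref{ode}). They have $c_1=c$, $c_2=-g_2/240$, $c_3=-g_3/840$, which take all values. $\square$

\section{The non-stationary equation}\label{eq}

For partitions $\nu^{(1)},\dots,\nu^{(N)},\mu$ and a spectral parameter $u$, put
\begin{equation}\label{YU}
Y=\sum_{i=1}^N\sum_{r\ge1}y_i\sigma^{1-r}\kappa^{\nu^{(i)}_r},\quad
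U=\frac1u\sum_{r\ge1}\sigma^{1-r}t^{\mu_r},\quad
\cB=(\sigma-1)\Big(\frac{YY^*}{1-\kappa}-\frac{YU^*}{t\kappa}+\frac{UU^*}{1-t}\Big).
\end{equation}
Let $\cB^0$ be the value of $\cB$ for empty partitions. Define
\begin{gather*}
B(y,u)=\sum_{\vec\nu,\mu}p^{|\vec\nu|+|\mu|}\,\langle\cB-\cB^0\rangle,\qquad
g_\beta(y,u)=\Big\langle\sum_{i=1}^N\frac{uy_i}{t\kappa}\,\frac{\sigma^{-\beta_i}-1}{1-\sigma^{-1}}\Big\rangle,\\
c_\beta(y)=\Big\langle\sum_{i\ne j}\frac{y_i/y_j}{1-\kappa}\Big(\kappa^{\chi(j>i)}\frac{q^{\beta_j-\beta_i}-1}{1-q^{-1}}-\frac{\sigma^{\beta_j-\beta_i}-1}{1-\sigma^{-1}}\Big)\Big\rangle ,\qquad\beta\in\mathbb Z^N .
\end{gather*}
The characters in brackets are Laurent polynomials, so each bracket is a finite product of ratios of theta functions. None depends on $x$. The first terms are written out in the Appendix.

\medskip\noindent{\bf Theorem 2.} {\it For generic $q,t,\kappa,y,u$, every $i=1,\dots,N$ and every $l\in\mathbb Z$,}
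\begin{equation}\label{main}
\boxed{\ \sum_{\beta\in\mathbb Z^N}(-p^lx_i)^{|\beta|}\,p^{\frac12\sum_k\beta_k(\beta_k+1)}\,c_\beta(y)\,g_\beta(y,u)\,B(y\sigma^{-\beta},u)\,
\big[u\kappa^l\,t^{|\beta|+lN+N-1}\,T_i\big]\,P_{R-\beta}=0\ }
\end{equation}

\medskip
The proof inserts one extra step into each period of the sum (\ref{P}). We show that this step can be moved past the others. Next to step $i$ it gives a difference equation in $x_i$, and far away it produces the sum over $\beta$.

\paragraph{Two theta identities.}
Let $A=\sum_{k=1}^na_k$, $C=\sum_{k=1}^nb_k$ and $D=\prod_ka_k/b_k$. A subscript $K\subset\{1,\dots,n\}$ denotes a partial sum. Assume that no ratio of two different entries equals $1$ or $\gamma^{-1}$. Then \cite{KN,NS}
\begin{gather}
\sum_{|K|=k}\big\langle A_K(A_{K^c}-C)^*\big\rangle=\sum_{|K|=k}\big\langle(C_{K^c}-A)C_K^*\big\rangle,\label{KN}\\
\sum_K(-1)^{|K|}\,[\gamma^{|K|}D]\,\big\langle A_K(A_{K^c}-C)^*\big\rangle=0 .\label{Wr}
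\end{gather}
Here is the short derivation. For $F(z)=[\eta z]/[z]$, the Frobenius formula is
\[
\det F(a_k/b_m)=[\eta]^{n-1}[\eta D]\,\Delta,\qquad \Delta=\frac{\prod_{k<m}[a_k/a_m][b_m/b_k]}{\prod_{k,m}[a_k/b_m]} .
\]
Expanding by rows gives
\[
\det\big(F(a_k/b_m)+\tau F(\gamma a_k/b_m)\big)=[\eta]^{n-1}\Delta\sum_K\tau^{|K|}[\eta\gamma^{|K|}D]\big\langle A_K(A_{K^c}-C)^*\big\rangle .
\]
Comparison with the expansion by columns gives (\ref{KN}). At $\tau=-1$ every entry vanishes at $\eta=1$, so the determinant vanishes there to order $n$. This gives (\ref{Wr}).

\paragraph{Two kinds of particles.}
Fix $a\in\mathbb Z$. Take a sequence of steps $H_n$, $n\in\mathbb Z$, and insert a step $G_l$ right after $H_{a+lN}$ for each $l\in\mathbb Z$. The fugacity of $H_n$ is $x_n$, and that of $G_l$ is $zp^l$. A {\it history} obeys the following rules.
\begin{itemize}
\item The step $H_{i+lN}$, $1\le i\le N$, creates a $q$-particle whose final position is $y_i\sigma^l$. Its moves multiply the position by $q$. It can make any number of moves at each later step $H$, and at most one at each later step $G$.
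\item The step $G_l$ creates a $t$-particle whose final position is $\sigma^l/u$. Its moves multiply the position by $t^{-1}$. It can make any number of moves at each later $G$, and at most one at each later $H$.
\item Each particle makes finitely many moves, and the pattern of moves has period $N+1$ steps.
\end{itemize}
The {\it monomial} of a history is a product over the moves of the $N+1$ particles born in one period. Each move contributes the fugacity of its step divided by that of the birth step. Equivalently, each state between two steps of a period contributes $(\text{next fugacity}/\text{previous fugacity})^k$, where $k$ counts the moves still to be made by the particles present.

For a given step, let $V,U$ and $V',U'$ be the sums of positions of the $q$- and $t$-particles before and after it. Let $V_\circ,U_\circ$ be the parts of $V,U$ that stay at rest. Put $\dot V=(V'-V)/(1-q^{-1})$ and $\dot U=(U'-U)/(1-t)$. The character of the step is
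\begin{equation}\label{steps}
H:\ \ \dot VV^*+\Big(\dot U+\frac{1-q}{t}\dot V\Big)U_\circ^*,\qquad\quad
G:\ \ \dot VV_\circ^*+\dot UU^*+\frac1t\,\dot V\,(U^*-qU'^*).
\end{equation}
A shift by a period multiplies all positions by $\sigma$ and preserves these characters. Let $\cZ_a$ be the sum over histories of the monomial times the bracket $\langle\,\cdot\,\rangle$ of the total character of one period.

This is a power series in the ratios of consecutive fugacities. A term containing $z^j$ needs at least $|j|$ moves of the kind limited to one per step. Its order in $p$ thus grows quadratically in $j$, and the substitutions $z=-p^lx_i$ below are well defined.

\paragraph{Exchanging two steps.}
The sums $\cZ_a$ and $\cZ_{a-1}$ differ in the order of $H_a$ and $G_0$, repeated periodically. Fix everything except the state between these two steps.

By (\ref{steps}), a particle resting at $v$ during both steps contributes to each of them $\dot V/v$ or $(\dot U+\frac{1-q}t\dot V)/v$, according to its kind. The dotted quantities are additive along steps, so the total depends neither on the order nor on the middle state. We drop such particles.

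Let $V,U$ and $V',U'$ now be the finite sums for the remaining particles before and after the {\it pair} of steps, and form $\dot V,\dot U$ from them. Put
\[
A=V'+U,\qquad C=V+\gamma U',\qquad \mathcal K=\dot VV^*+(\dot U-U')U^* .
\]
The sums $A$ and $C$ have equally many terms. No ratio of two of these terms is $1$ or $\gamma^{-1}$, because the parameters are generic and each remaining old particle does move.

The middle state is given by the set $I$ of $q$-particles moving at $G$ and the set $J$ of $t$-particles resting at $H$. Both are arbitrary subsets of the particles present before the respective step.

In the order $HG$, the middle state is $(V'_{I^c}+q^{-1}V'_I,\ U_J+t^{-1}U_{J^c})$. The dotted pairs of the two steps are $(\dot V-V'_I,\ t^{-1}U_{J^c})$ and $(V'_I,\ \dot U-t^{-1}U_{J^c})$. With $A_K=V'_I+U_J$, the characters (\ref{steps}) add up to
\[
\mathcal K+V'_I(A_{K^c}-C)^*+U_JU_{J^c}^*-\gamma^{-1}(V'_{I^c}-C)U_J^* .
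\]
Applying (\ref{refl}) to the last term gives the weight $\langle\mathcal K\rangle\langle A_K(A_{K^c}-C)^*\rangle$.

In the order $GH$, the middle state is $(V_{I^c}+qV_I,\ U'_J+tU'_{J^c})$. The dotted pairs are $(qV_I,\ \dot U-U'_{J^c})$ and $(\dot V-qV_I,\ U'_{J^c})$. With $C_K=V_I+\gamma U'_J$, the sum is
\[
\mathcal K+(V_{I^c}-V')C_K^*+U'_{J^c}U'^*_J+\gamma^{-1}C_KU^*-\gamma^{-2}V_IU'^*_{J^c} .
\]
Applying (\ref{refl}) to the last two terms gives $\langle\mathcal K\rangle\langle(C_{K^c}-A)C_K^*\rangle$.

Write $a=i+lN$ with $1\le i\le N$, and let $m$ be the number of terms in $U'$. Over the pair of steps, the product of the $q$-positions is multiplied by $y_i\sigma^lq^d$ and that of the $t$-positions by $u^{-1}t^{-e}$, for some integers $d,e$. Up to a common factor free of $x_i$ and $z$, the monomial is $x_a^{d-j}z^{e+j}$. Here $j=|K|-m+1$ in the order $HG$, and $j=|K|-m$ in the order $GH$. Hence (\ref{KN}) gives
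\begin{equation}\label{flip}
\cZ_a=\frac z{x_a}\,\cZ_{a-1}.
\end{equation}
In the order $HG$ we have $\gamma^{|K|}D=\gamma^{-1}uy_i\sigma^l\,q^{d-j}t^{e+j}$. Thus (\ref{Wr}) says that $[\gamma^{-1}uy_i\sigma^l\,T_i\,t^{z\partial_z}]\cZ_a$ vanishes at $z=-x_a$. By (\ref{flip}), the monomial $\cZ_a/\cZ_0$ has degree $a$ in $z$ and degree $-l-1$ in $x_i$. Therefore
\begin{equation}\label{W0}
\big[u\kappa^l\,t^{lN+N-1}\,T_i\,t^{z\partial_z}\big]\,x^R\cZ_0\,\Big|_{z=-p^lx_i}=0 .
\end{equation}

\paragraph{Moving the extra step to infinity.}
By (\ref{flip}), $\cZ_0=\cZ_{NL}\prod_{n=1}^{NL}(x_n/z)$ for every $L\ge0$. We let $L\to\infty$ in each coefficient.

Consider a history for $\cZ_{NL}$. The $r$-th step $G$ met by the $q$-particle $i$, $1\le i\le N$, has fugacity $zp^{r-L}$. Suppose this particle moves at $L+\beta_i$ steps $G$. Let $\nu^{(i)}_r$ count those of them that follow the $r$-th step $G$ at which it rests. Together with the share $(x_i/z)^Lp^{L(L-1)/2}$ of the prefactor, these moves contribute
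\[
(z/x_i)^{\beta_i}\,p^{\beta_i(\beta_i+1)/2+|\nu^{(i)}|}.
\]
The moves of $q$-particles at steps $H$ are recorded by $\vec\lambda$, with the same monomial as in (\ref{P}). The moves of a $t$-particle at steps $G$ are recorded by a partition $\mu$ and contribute $p^{|\mu|}$. A move of a $t$-particle at a step $H$ costs at least $p^L$, so it does not occur in a fixed coefficient when $L$ is large.

Fix $\vec\lambda,\beta,\vec\nu,\mu$, and take $L$ so large that each $q$-particle finishes its moves at steps $H$ before it first rests at a step $G$. Consider the period $H_1,\dots,H_N,G$. Its successive sums of $q$-positions are $V_0,\dots,V_N,\sigma V_0$. The sum $U$ of $t$-positions is constant along the steps $H$ and then becomes $\sigma U$. Let $Y=V_\circ$ for the step $G$. The total character is
\begin{equation}\label{tot}
\sum_{n=1}^N\frac{(V_n-V_{n-1})V_{n-1}^*}{1-q^{-1}}-\frac{(V_N-V_0)U^*}{\gamma}
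+q(V_N-Y)\Big(Y^*+\frac{1-\kappa^{-1}}tU^*\Big)+\frac{\sigma-1}{1-t}UU^* .
\end{equation}

A particle congruent to $i$ makes its $r$-th rest at its step $G$ number $k=L+\beta_i+r-\nu^{(i)}_r$. This gives the term $y_i\sigma^{1-k}q^{-\nu^{(i)}_r}$ of $Y$. So $Y$ and $U$ are $\sigma^{-L}$ times the sums (\ref{YU}), taken at $y\sigma^{-\beta}$.

Let $\hat V_n$ be the rows of sec.~\ref{def} for $\vec\lambda$ and the parameters $yq^{-L-\beta}$, so that $\hat V_N=\kappa\hat V_0$. A particle that still moves at a step $H$ has moved at every earlier $G$. Hence $V_n-V_{n-1}=\hat V_n-\hat V_{n-1}$. Also $\sigma V_0=Y+q(V_N-Y)$, that is, $V_N-\kappa V_0=(1-q^{-1})Y$. It follows that
\[
V_n=\hat V_n+\frac{1-q^{-1}}{1-\kappa}\,Y,\qquad V_N-V_0=(1-\kappa^{-1})\hat V_N,\qquad q(V_N-Y)=q\hat V_N+\frac{\sigma-1}{1-\kappa}\,Y .
\]
The first sum in (\ref{tot}) is then the character (\ref{rows}) of the rows $\hat V_n$, minus $q\hat V_NY^*$. The terms $\hat V_NY^*$ and $\hat V_NU^*$ cancel in (\ref{tot}), which becomes
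\[
(\cT+\cT^0)(yq^{-\beta})+\cB(y\sigma^{-\beta},u).
\]
This does not depend on $L$. The difference between $\cT^0(yq^{-\beta})+\cB^0(y\sigma^{-\beta},u)$ and its value at $\beta=0$ is the sum of the characters defining $c_\beta$ and $g_\beta$. We conclude that
\[
x^R\cZ_0=\langle\cT^0+\cB^0\rangle\sum_\beta z^{|\beta|}\,p^{\frac12\sum_k\beta_k(\beta_k+1)}\,c_\beta\,g_\beta\,B(y\sigma^{-\beta},u)\,P_{R-\beta}.
\]
Substitution into (\ref{W0}) proves Theorem 2. $\square$

\section{The equation determines the series}\label{uniq}

\noindent{\bf Theorem 3.} {\it Fix generic $q,t,\kappa,y$. For $S\in R+\mathbb Z^N$, let
\[
F_S\in x^S\,\mathbb C[[x_2/x_1,\dots,x_N/x_{N-1},\,px_1/x_N]]
\]
be independent of $u$, with $F_{S+\one}=XF_S$. Suppose that this family satisfies the $N$ equations (\ref{main}) with $l=0$, at every point of $R+\mathbb Z^N$ and for all generic $u$. Then $F_S=C(p)P_S$ for a single $C\in\mathbb C[[p]]$.}

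\medskip\noindent{\bf Lemma.} {\it If $u^{N/2}e(u)$ is holomorphic on $\mathbb C^*$ and $e(u)=g_{-\one}(y,u)\,e(u/\gamma)$, then $e(u)$ is proportional to $\prod_i[uy_i]$.}

\medskip
Indeed, $g_{-\one}=\prod_i[uy_i]/[uy_i/\gamma]$, so $e(u)/\prod_i[uy_i]$ is meromorphic on $\mathbb C^*$ and invariant under $u\to\gamma u$. By genericity, its set of possible poles is disjoint from its $\gamma$-translate. So it has no poles, and its Laurent expansion shows that it is constant.

\paragraph{Proof of Theorem 3.}
Suppose $F_S=p^nf_S+O(p^{n+1})$ for all $S$. At order $p^n$ only $\beta\in\{0,-1\}^N$ contribute, and the equations at $S$ read
\[
\sum_{m=-1}^{N-1}(-x_i)^m[ut^mT_i]\,\psi_{m-N+1}=0,\qquad \psi_j=\sum_{\beta\in\{0,-1\}^N,\ |\beta|=j}c_\beta\, g_\beta\, f_{S-\beta}.
\]
Operators in different rows $i$ commute, so Cramer's rule applies (see \cite{GR} for such matrices). Put $\mathcal D(u)=\det\big((-x_i)^m[ut^mT_i]\big)_{1\le i\le N,\,0\le m<N}$. Eliminating the columns $m=0,\dots,N-2$ gives $\mathcal D(u)\psi_0=X^{-1}\mathcal D(u/t)\psi_{-N}$, that is,
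\[
\mathcal D(u)f_S=g_{-\one}\,\mathcal D(u/\gamma)f_S .
\]
Let $x^{S+\alpha}$ be the lexicographically highest monomial of a non-zero $f_S$, and let $y$ correspond to $S$. The highest coefficient of $\mathcal D(u)f_S$ is proportional to $\prod_i[uy_iq^{\alpha_i}]$. The Lemma forces $\alpha=0$.

Subtract a constant multiple of $p^nP$ from $F$ so that $f_R$ does not contain $x^R$. Then $f_R=0$, so $\psi_0=\psi_{-N}=0$ at $S=R$. Cramer's rule now gives $\mathcal D(u)\psi_{-1}=0$, and the highest monomial shows that $\psi_{-1}=0$. But $\psi_{-1}$ is a combination of the $f_{R+e_i}$ with non-zero coefficients, and the non-zero ones have different highest monomials. Hence all $f_{R+e_i}$ vanish.

Repeating this and using $f_{S+\one}=Xf_S$, we get $f_S=0$ for all $S$. Induction on $n$ finishes the proof. $\square$

\section{The stationary limit}\label{stat}

Put $\delta_i=N-i$ and
\[
\hat O(u)=\sum_m{\rm sgn}(m)\,p^{\sum_i(m_i^2-\delta_i^2)/2N}\,x^{m-\delta}\prod_i[ut^{m_i}T_i].
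\]
The sum is over $m\in\mathbb Z^N$ with $|m|=|\delta|$ whose residues mod $N$ are a permutation of $\delta$, and ${\rm sgn}(m)$ is the sign of that permutation. By the Jacobi triple product and the Macdonald denominator identity (cf.\ \cite{GZ}), on series of fixed degree $\hat O(u)$ is a scalar multiple of the KS generating function
\[
\sum_{n\in\mathbb Z^N}(-u)^{|n|}\,w^{\frac12\sum_in_i(n_i-1)}\,t^{\sum_i\delta_in_i}\prod_{i<j}\theta_p\big(t^{n_j-n_i}x_j/x_i\big)\prod_iT_i^{n_i}=\sum_ku^k\hat O_k .
\]
The KS Hamiltonians are $\hat O_0^{-1}\hat O_k$. We also need the series
\[
Z(y;\kappa)=\sum_{\vec\nu}p^{|\vec\nu|}\Big\langle\frac{(q-1)(\bar Y\bar Y^*-\bar Y_0\bar Y_0^*)}{1-\kappa}\Big\rangle,\qquad \bar Y=\sum_{i,r}y_iq^{1-r}\kappa^{\nu_r^{(i)}},
\]
where $\bar Y_0$ corresponds to empty partitions.

\medskip\noindent{\bf Corollary.} {\it For generic $q,t,y,u$ the limits
\[
\Psi_R=\lim_{\kappa\to1}\frac{P_R}{Z(y;\kappa^{-1})},\qquad \phi(y,u)=\lim_{\kappa\to1}\frac{B(y,u)}{Z(y;\kappa)}
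\]
exist. One has $\hat O(u)\Psi_R=E(u)\Phi(x)$ with $\Phi$ independent of $u$, so $\Psi_R$ is an eigenfunction of all KS Hamiltonians. The generating function $E$ of the eigenvalues is determined, up to a factor in $\mathbb C[[p]]$, by}
\begin{equation}\label{curve}
\sum_{k\in\mathbb Z}(-1)^kp^{k(k+1)/2}\,g_{k\one}(y,u)\big|_{\kappa=1}\,\phi(yq^{-k},u)\,E(u\gamma^k)=0 .
\end{equation}

The eigenfunction statement is that of \cite{K}. Equation (\ref{curve}) is a double-elliptic counterpart of the quantum spectral curve of \cite{GN}.

\paragraph{Existence of the limits.}
Put $\kappa=e^\epsilon$ and $m_{(i,r)}=\nu^{(i)}_r-\nu^{(i)}_{r+1}$. Finitely many indices $\alpha=(i,r)$ matter at any fixed order. Call a character {\it tame} if it is a fixed Laurent polynomial in the parameters and in the symbols $\kappa^{m_\alpha}$. Its {\it reduction} is obtained by setting $\kappa=1$ with these symbols kept. If the reduction of each monomial, with the symbols omitted, differs from $1$ and $\gamma^{-1}$, then the bracket of a tame character is a function $h(\epsilon m,\epsilon)$ holomorphic at the origin.

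We use the standard arm--leg formula: for $Q=\sum_rb^{1-r}a^{\nu_r}$,
\begin{equation}\label{al}
\frac{(b-1)(QQ^*-Q_0Q_0^*)}{1-a}=\sum_{\square\in\nu}\big(a^{-{\rm arm}-1}b^{-{\rm leg}}+a^{{\rm arm}}b^{{\rm leg}+1}\big).
\end{equation}
It shows that the only factors of the weight $a(m)$ of $Z$ that are singular at $\epsilon=0$ are $\prod_\alpha\prod_{k=1}^{m_\alpha}\rho(\kappa^{-k})$. Increasing one $m_\alpha$ by $1$ changes the character by a tame one. Hence
\[
\epsilon(m_\alpha+1)\,a(m+e_\alpha)=h_\alpha(\epsilon m,\epsilon)\,a(m)
\]
with $h_\alpha$ holomorphic at the origin. Regard $Z=\sum_ma(m)\prod_\alpha p_\alpha^{m_\alpha}$ as a series in independent variables, later set to $p_{(i,r)}=p^r$. With $\partial_\alpha=p_\alpha\partial/\partial p_\alpha$ and $W=\epsilon\log Z$, we get
\[
\partial_\alpha W=p_\alpha\,h_\alpha(\epsilon\partial+\partial W,\epsilon)\cdot1 .
\]
By induction on the degree, $W$ is regular at $\epsilon=0$, with coefficients locally holomorphic in $y$. Consequently
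\begin{equation}\label{obs}
Z^{-1}\sum_mh(\epsilon m,\epsilon)\,a(m)\prod_\alpha p_\alpha^{m_\alpha}=h(\epsilon\partial+\partial W,\epsilon)\cdot1
\end{equation}
is regular for every $h$ holomorphic at the origin.

For fixed $\mu$, the character $(1-\kappa)(\cB-\cB^0)$ is tame, with reduction $(q-1)(\bar Y\bar Y^*-\bar Y_0\bar Y_0^*)$. So $\cB-\cB^0$ differs from the character of $Z$ by a tame one. By (\ref{al}) their singular factors coincide. Thus (\ref{obs}) shows that $\phi$ exists.

For $\PP$, write the multiplicity of the part $r$ in $\lambda^{(i)}$ as $Nm_{(i,r)}$ plus a remainder, and fix the remainders. By (\ref{T}) the singular factors are $\prod_\alpha\prod_{k=1}^{m_\alpha}\rho(\kappa^k)$, as in $Z(y;\kappa^{-1})$. If $n_{j,r}$ is the length of column $r$ of $\lambda^{(j)}$, then
\[
V_n=\sum_{j\le n}y_j-(1-q^{-1})\sum_{r\ge1}q^{1-r}\sum_{j:\ 0\le n-j<n_{j,r}}y_j .
\]
Summing the geometric series shows that $(\kappa-1)V_n$ is tame. Its reduction is $(1-q^{-1})\tilde Y$ for every $n$, where $\tilde Y=\sum_{i,r}y_iq^{1-r}\kappa^{-\nu_r^{(i)}}$. So $V_n-V_{n-1}$ is tame, and the numerator in (\ref{rows}) is $(\kappa-1)V_0V_0^*$ plus a tame character. At $q=1$ this numerator does not depend on $\vec\lambda$. Hence $(1-\kappa^{-1})\cT$ is tame, with reduction $(q-1)(\tilde Y\tilde Y^*-\bar Y_0\bar Y_0^*)$. Therefore $\cT$ differs from the character of $Z(y;\kappa^{-1})$ by a tame one, and (\ref{obs}) shows that $\Psi_R$ exists.

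\paragraph{The Hamiltonians.}
Since $W$ is regular, the limit
\[
d_\beta=\lim_{\kappa\to1}\,c_\beta(y)\,Z(y\sigma^{-\beta};\kappa)\,Z(yq^{-\beta};\kappa^{-1})
\]
exists. It is independent of $u$, and $d_{\beta+\one}=d_\beta$, $d_0=1+O(p)$. From now on $\kappa=1$. Put
\[
\psi_j=\sum_{|\beta|=j}p^{\frac12\sum_k\beta_k^2-j^2/2N}\,d_\beta\,g_\beta\,\phi(yq^{-\beta},u)\,\Psi_{R-\beta};
\]
all powers of $p$ here are non-negative. With $n=|\beta|+lN$, the limit of (\ref{main}) is
\[
\sum_{n\in\mathbb Z}p^{n(n+N)/2N}(-x_i)^n\,[ut^{n+N-1}T_i]\,\psi_{n-lN}=0\qquad\text{for all }i,l .
\]
Grouping $n$ by residues gives an $N\times N$ system for the sequences $(\psi_{r+kN})_{k\in\mathbb Z}$, $-N<r\le0$. Its entries are $p$-adically convergent series in the shift of $k$, and entries in different rows commute. So its determinant annihilates $(\psi_{kN})_k$. Expanding the determinant with $n_i+N-1=m_i+k$ and $|m|=|\delta|$, we find
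\[
\sum_k(-1)^kp^{k(k+1)/2}\,X^k\,\hat O(ut^k)\,\psi_{kN}=0 .
\]

Now use $\Psi_{R-k\one}=X^{-k}\Psi_R$, $X^k\hat O(ut^k)X^{-k}=\hat O(u\gamma^k)$ and $g_{\alpha+k\one}(y,u)=g_\alpha(y,u)\,g_{k\one}(yq^{-\alpha},u)$. Let $\mathcal E_R$ be the left side of (\ref{curve}) with $E(u)$ replaced by $\hat O(u)\Psi_R$. The last equation becomes
\[
\sum_{|\alpha|=0}p^{\frac12\sum_k\alpha_k^2}\,d_\alpha\,g_\alpha\,\mathcal E_{R-\alpha}=0 .
\]
It holds for all generic $R$, and only $\alpha=0$ has a coefficient of order $p^0$. By induction on the order in $p$, all $\mathcal E_R$ vanish.

Thus the coefficient of every monomial in $x$ in $\hat O(u)\Psi_R$ solves (\ref{curve}). The lowest term in $p$ of a solution satisfies the hypothesis of the Lemma of sec.~\ref{uniq}. The coefficient $E(u)$ of $x^R$ starts with $\prod_i[uy_i]$. Subtracting order by order, we see that every solution is a multiple of $E$. $\square$

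\medskip
If $P_R$ is instead normalized by its coefficient of $x^R$, the only denominators are brackets $[q^a\kappa^by_i/y_j]$. The limit and the eigenvalue equation then extend by continuity to Young diagrams. By Theorem 1, these eigenfunctions are symmetric Laurent polynomials at each order in $p$.

\section{Conclusion}

Among holomorphic functions $\xi$ with a simple zero, the Shiraishi functor gives symmetric polynomials exactly for the family (\ref{sig}). No symmetrization is then needed at any order in $p$, and $s$ encodes the level of the affine Weyl symmetry. For the theta function, the series is the unique solution of (\ref{main}) up to a constant, and this equation gives the KS eigenvalue problem as $s\to1$. It is therefore a non-stationary Dell equation, whose existence was anticipated in \cite{ELS}.

Equation (\ref{main}) shifts $\vec y$ as well as $\vec x$. We have removed the shifts of $\vec y$ only at $s=1$, so the question of \cite{LNS} about an operator in $(\vec x,p)$ alone is not answered here. Convergence of the series is not addressed either.

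\section*{Appendix. The first terms of the equation}

To first order in $p$,
\[
B=1+p\,\rho(\sigma)\left(\rho(\kappa^{-1})\sum_i\frac{\rho(uy_i/t)}{\rho(uy_i/t\kappa)}\prod_{j\ne i}\rho\Big(\frac{y_i}{y_j}\Big)\rho\Big(\frac{qy_j}{y_i}\Big)
+\rho(t^{-1})\prod_i\frac{\rho(uy_i/\gamma)}{\rho(uy_i/\gamma t)}\right)+O(p^2).
\]
For $N=2$ and $l=0$, put $r_k=[uy_k]/[uy_k/\gamma]$. The order $p^0$ of (\ref{main}) is
\[
[utT_i]P_R-\frac1{x_i}[uT_i]\Big(r_1P_{R+e_1}+r_2\,\rho\Big(\frac{y_1}{y_2}\Big)\rho\Big(\frac{qy_2}{y_1}\Big)P_{R+e_2}\Big)
+\frac{r_1r_2}{x_i^2}\,[uT_i/t]\,P_{R+\one}=O(p).
\]
Eliminating the middle term as in sec.~\ref{uniq} shows that $x_1[utT_1][uT_2]-x_2[utT_2][uT_1]$ annihilates the $p^0$ term of $P_R$ at $u=1/y_1$ and at $u=1/y_2$. A one-row diagram has $y_2=1$, and the case $u=1$ is the two-variable equation of \cite{AKMM}.

\end{document}
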